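\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{On changemakers and graded roots of Seifert fibered surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a knot whose top knot Floer homology is non-zero in both parities, for instance a knot whose Alexander polynomial has degree less than its genus, has at most one Seifert fibered surgery. The only possible slope is an explicit integer. We also find the optimal range of slopes in Wu's obstruction on torsion coefficients. These results strengthen those of \cite{Wu}\cite{Gai}.
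\end{abstract}

\section{Introduction}

It is not known which knots in the three-sphere have a Dehn surgery that is Seifert fibered. Floer homology is well suited to this question, because the reduced Floer homology of a Seifert fibered rational homology sphere lies in a single parity. This restricts the Alexander polynomial and the knot Floer homology of the knot.

The first such restrictions are due to Ozsv\'ath and Szab\'o \cite{OSzSeifert} and to Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}. Wu \cite{Wu} extended them by means of the rational surgery formula, and Gainullin \cite{Gai} sharpened Wu's bounds. For one of the two orientations of a Seifert fibered space, these results cover all positive slopes. For the other, they need the slope to be small. This article treats the remaining slopes. Throughout, slopes are rational numbers, and $g$ is the genus of the knot $K$.

\begin{defn}
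A Seifert fibered rational homology sphere $Y$ with base $S^2$ is \emph{negatively oriented} if it is the oriented boundary of a negative-definite star-shaped plumbing of spheres. It is \emph{positively oriented} if $-Y$ is negatively oriented.
\end{defn}

At least one of these holds, and both hold for a lens space. Write
$$\Delta_K(T)=a_0+\sum_{i>0}a_i(T^i+T^{-i}),\qquad t_i(K)=\sum_{j\geq1}ja_{i+j}\quad(i\geq0).$$
Let $r>0$. Wu \cite[Theorem 1.2]{Wu} proved that all the torsion coefficients $t_i(K)$ are non-negative if $S^3_r(K)$ is positively oriented. If $S^3_r(K)$ is negatively oriented, he proved that $t_i(K)\leq0$ for $i>0$, provided that $r<3$. In this second case, Gainullin \cite{Gai} showed that $t_i(K)\leq0$ for
$$i\geq G(r):=\Big\lfloor\tfrac12\Big(\lceil r\rceil-\sqrt{\lceil r\rceil}\Big)\Big\rfloor.$$
Our first theorem replaces Wu's constant $3$ by its optimal value.

\begin{thm}\label{torsion}
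Suppose that $r>0$ and that $S^3_r(K)$ is a negatively oriented Seifert fibered space.
\begin{enumerate}
\item If $r<9$, then $t_i(K)\leq0$ for all $i>0$.
\item If $r<5$, then $t_i(K)\leq0$ for all $i\geq0$.
\item In general, $t_i(K)\leq0$ whenever $2i+1>\lfloor r\rfloor-\sqrt{3\lfloor r\rfloor+1}$.
\end{enumerate}
Statement 1 fails at $r=9$, and statement 2 fails at $r=5$.
\end{thm}

Theorem \ref{torsion} is a short consequence of the changemaker theorem of Greene \cite{GreeneCabling} and Gibbons \cite{Gibbons}, in the form given by McCoy \cite{McBounds}. Under its hypothesis, that theorem attaches to $K$ a list of integers $2\leq\rho_1\leq\dots\leq\rho_d$, the \emph{stable coefficients}. They do not depend on $r$, and they can be computed from the knot Floer complex \cite{McBounds}.

Our main result concerns Wu's second obstruction \cite[Theorem 1.3]{Wu}, which concludes that $\HFK(K,g)$ is supported in a single parity. For negatively oriented surgeries, Wu assumes $g>1$ and $0<r<2g-1$. Gainullin weakened this to $G(r)<g$. He also treated the case where $U^{\lfloor|H_1(Y)|/2\rfloor}$ does not annihilate $HF_{\red}(Y)$. For a given knot, these bounds on $r$ leave an entire half-line of slopes. We reduce the half-line to one integer.

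\begin{thm}\label{main}
Let $K\subset S^3$ be a knot such that $\HFK(K,g)$ is non-zero in both even and odd degrees. Then $S^3_r(K)$ is Seifert fibered for at most one $r\in\mathbb Q$. If there is such a slope then, after mirroring $K$ if necessary, the surgery is negatively oriented and
\begin{equation}\label{slope}
r=\sum_{i=1}^d\rho_i^2+\max_{1\leq i\leq d}\big(\rho_i-1-\rho_1-\dots-\rho_{i-1}\big).
\end{equation}
Moreover $2g=\sum\rho_i(\rho_i-1)$ and $5\leq r\leq4g+1$.
\end{thm}

There is no assumption on the number of singular fibers, and the surgery need not be an $L$-space. The next corollary strengthens \cite[Corollary 1.4]{Wu}.

\begin{cor}\label{degree}
Suppose that $K$ has a non-integral Seifert fibered surgery, or two Seifert fibered surgeries of different slopes. Then $\operatorname{rank}\HFK(K,g)=|a_g|$. In particular $\deg\Delta_K=g$, and $K$ is fibered if and only if $\Delta_K$ is monic.
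\end{cor}

\begin{proof}
The group $\HFK(K,g)$ has Euler characteristic $a_g$, and it lies in one parity by Theorem \ref{main}. It is non-zero \cite{OSzGenus}, and it has rank one exactly when $K$ is fibered \cite{Ghiggini}\cite{Ni}.
\end{proof}

One would like to have both obstructions with no restriction on the slope. The statement that all non-zero torsion coefficients have the same sign is false in that generality, as Example \ref{mixed} shows. The parity statement may hold for every slope, but we have not been able to exclude the slope (\ref{slope}). Remark \ref{limit} shows that our key proposition fails there.

The proof of Theorem \ref{main} uses more of the Floer homology than the correction terms that enter the changemaker theorem. Donaldson's theorem places the lattice of the plumbing in $\Z^N$. The mapping cone shows that the reduced Floer homology vanishes in every $\Spinc$ structure represented by a corner of the unit cube. In N\'emethi's description of Floer homology, this vanishing is a connectivity property of the cube. Except at the slope (\ref{slope}), it forces the vertices of the plumbing into a triangular form. The triangular form gives vanishing in one more $\Spinc$ structure, which is one that detects $\HFK(K,g)$.

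\section{Rational surgeries and changemaker lattices}

We use coefficients in $\Z/2\Z$. Let $K$ be a non-trivial knot, and let $C$ be a reduced model of $CFK^\infty(K)$. As in \cite{OSzRat}, put
$$A_k^+=C\{i\geq0\text{ or }j\geq k\},\qquad B^+=C\{i\geq0\},$$
and let $v_k\colon A_k^+\to B^+$ be the projection. The group $H_*(A_k^+)$ is the sum of a tower, lying in even degrees, and a finite-dimensional group $A_k^{\red}$. On the tower, $v_k$ is multiplication by $U^{V_k}$. We have $V_{k+1}\leq V_k\leq V_{k+1}+1$ and $A_{-k}^{\red}\cong A_k^{\red}$. For $k\geq g$, both $V_k$ and $A_k^{\red}$ vanish.

We need the following consequences of the mapping cone formula \cite{OSzRat}. Part 1 is \cite[Proposition 1.6]{NiWu}; for parts 2 and 3, see \cite{Gai}. We use the standard affine labelling of $\Spinc$ structures by $\Z/p\Z$, and $O$ denotes the unknot.

\begin{thm}\label{cone}
Let $p/q>0$ and $0\leq i<p$.
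\begin{enumerate}
\item $d(S^3_{p/q}(O),i)-d(S^3_{p/q}(K),i)=2V_{\min\{\lfloor i/q\rfloor,\lceil(p-i)/q\rceil\}}$.
\item As a $\Z/2\Z$-graded vector space, $HF_{\red}(S^3_{p/q}(K),i)$ is the sum of a space in even degree and of $\bigoplus_{s\in\Z}A^{\red}_{\lfloor(i+ps)/q\rfloor}$.
\item $t_k(K)=V_k+\chi(A_k^{\red})$ for $k\geq0$.
\end{enumerate}
\end{thm}

By \cite{OSzPlumb}, $HF_{\red}(Y)$ is even if $Y$ is positively oriented, and odd if $Y$ is negatively oriented. When $Y=S^3_{p/q}(K)$ with $p/q>0$, every $A_k^{\red}$ therefore has the same parity as $HF_{\red}(Y)$. This is the main observation of \cite{Wu}. In the negatively oriented case we obtain
\begin{equation}\label{red}
HF_{\red}(Y,i)\cong\bigoplus_{s\in\Z}A^{\red}_{\lfloor(i+ps)/q\rfloor},
\qquad t_k(K)=V_k-\dim A_k^{\red}.
\end{equation}

\begin{lem}\label{top}
Let $Y=S^3_{p/q}(K)$ with $p/q>0$. If $Y$ is positively oriented, then $\HFK(K,g)$ is even. If $Y$ is negatively oriented, then the odd part of $\HFK(K,g)$ is isomorphic to $A_{g-1}^{\red}$, while the even part has dimension $V_{g-1}\leq1$ and lies in degree $0$.
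\end{lem}

\begin{proof}
The kernel of the chain map $v_{g-1}$ is $C\{i=-1,\,j=g-1\}$. This is $\HFK(K,g)$ with degrees lowered by two. Since $v_{g-1}$ is onto in homology, the same group is the kernel in homology. This proves the first claim. If $A_{g-1}^{\red}$ is odd, it maps to zero in the even group $H_*(B^+)$. The tower contributes a kernel of dimension $V_{g-1}\leq V_g+1=1$, in degree $-2$.
\end{proof}

For the rest of this section, $Y=S^3_{p/q}(K)$ is negatively oriented and $p/q>0$. Let $W$ be its negative-definite plumbing, normalized so that all weights on the legs are at most $-2$. Then $W$ has at most one bad vertex, so it is sharp \cite{OSzPlumb}. That is, $4d(Y,i)$ is the maximum of $c_1^2+b_2(W)$ over the $\Spinc$ structures on $W$ that extend $i$.

Write $p/q=[b_0,\dots,b_l]^-$, with $b_0=\lceil p/q\rceil$ and $b_j\geq2$ for $j\geq1$. Let $X$ be the positive-definite trace of the corresponding integral surgery on $K$ and a chain of $l$ unknots. Put $Z=W\cup_Y-X$. By Donaldson's theorem, $H_2(Z)$ with the negative of its intersection form is the standard lattice $\Z^N$. Let $w_0,\dots,w_l\in\Z^N$ be the classes of the handles of $X$, and let $L=H_2(W)\subset\Z^N$.

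\begin{thm}[Greene, Gibbons, McCoy \cite{GreeneCabling}\cite{Gibbons}\cite{McBounds}]\label{cm}
We have $L=\langle w_0,\dots,w_l\rangle^\perp$. Put $m_j=\sum_{i=1}^j(b_i-1)$. There is an orthonormal basis
$$e_0,\dots,e_h,\quad f_1,\dots,f_{m_l},\quad z_1,\dots,z_u$$
of $\Z^N$ in which, writing $f_0=e_0$,
$$w_0=\sigma:=\sum_{k=0}^h\sigma_ke_k,\qquad
w_j=-f_{m_{j-1}}+f_{m_{j-1}+1}+\dots+f_{m_j}\quad(j\geq1).$$
Here $1=\sigma_0\leq\dots\leq\sigma_h$, and for $k\geq1$,
\begin{align}
\sigma_k&\leq1+\sigma_0+\dots+\sigma_{k-1}&&\text{if }q=1,\label{change}\\
\sigma_k&\leq\sigma_0+\dots+\sigma_{k-1}&&\text{if }q>1.\label{slack}
\end{align}
The entries $\sigma_k>1$ depend only on $K$; they are the stable coefficients $\rho_1,\dots,\rho_d$. If $\nu$ is the least $k\geq0$ with $V_k=0$, then $2\nu=\sum\sigma_k(\sigma_k-1)$.
\end{thm}

We call $\sigma$ \emph{slack} if (\ref{slack}) holds for all $k\geq1$. This is automatic when $q>1$. We will also use the elementary \emph{changemaking property}: if each term of a finite sequence of positive integers is at most one more than the sum of the earlier terms, then every integer between $0$ and the total is the sum of a subsequence.

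The spheres of the plumbing give a basis $\V$ of $L$, whose elements we call \emph{vertices}. They satisfy
\begin{equation}\label{obtuse}
v\cdot v'\leq0\quad\text{for distinct }v,v'\in\V.
\end{equation}
A point $x\in\Z^N$ determines the characteristic vector $c=2x-(1,\dots,1)$. This gives a $\Spinc$ structure on $Z$, and hence one on $Y$, whose label we denote by $i(x)$. Define the \emph{weight}
$$\omega(x)=\frac{c\cdot c-N}{8}=\sum_{n=1}^N\frac{x_n(x_n-1)}2.$$
It is a non-negative integer, and it vanishes exactly on the cube $Q=\{0,1\}^N$. We make each coset $F$ of $L$ in $\Z^N$ into a graph by joining $x$ to $x\pm v$ for all $v\in\V$.

\begin{defn}
The coset $F$ is \emph{unbranched} if every non-empty sublevel set $\{x\in F:\omega(x)\leq a\}$ spans a connected subgraph.
\end{defn}

Up to an additive constant, $\omega|_F$ is the weight function that defines N\'emethi's graded root. The components of its sublevel sets give a basis of the Floer homology $HF^+$ of $-Y$ in the corresponding $\Spinc$ structure. The rank of $HF_{\red}$ does not depend on the orientation, so we have the following.

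\begin{thm}[Ozsv\'ath--Szab\'o, N\'emethi \cite{OSzPlumb}\cite{Nem}]\label{root}
The coset $x+L$ is unbranched if and only if $HF_{\red}(Y,i(x))=0$.
\end{thm}

The next lemma turns Theorem \ref{main} into a question about lattices.

\begin{lem}\label{translate}
Suppose that $V_{g-1}\neq0$.
\begin{enumerate}
\item Every coset of $L$ that meets $Q$ is unbranched.
\item If $-e_0+L$ is unbranched, then $A_{g-1}^{\red}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A $\Spinc$ structure on $Z$ extending $i$ is a pair of extensions, one over $W$ and one over $X$. For such a pair,
$$8\omega=\big(-c_1^2|_W-b_2(W)\big)+\big(c_1^2|_X-b_2(X)\big).$$
By sharpness, the minimum of the first term is $-4d(Y,i)$. The second term is the same as for the unknot, where $-X$ is a sharp linear plumbing. Its minimum is therefore $4d(S^3_{p/q}(O),i)$; compare \cite[Section 2]{McSharp}. By Theorem \ref{cone}(1), the least weight of a point with label $i$ is $V_{\min\{\lfloor i/q\rfloor,\lceil(p-i)/q\rceil\}}$. Since $V_k=0$ exactly when $k\geq g$, the labels of the points of $Q$ form the interval
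$$J=\{qg,\ qg+1,\ \dots,\ p-q(g-1)-1\}\subset\Z/p\Z.$$
For $i\in J$, every index $\lfloor(i+ps)/q\rfloor$ has absolute value at least $g$. Part 1 now follows from (\ref{red}) and Theorem \ref{root}.

For part 2 we locate the label of $-e_0$. Put $q_{l+1}=0$, $q_l=1$ and $q_{j-1}=b_jq_j-q_{j+1}$, so that $q=q_0>q_1>\dots>q_{l+1}$. The vector $\lambda=\sum_{j=0}^lq_jw_j$ satisfies $\lambda\cdot w_0=p$, and $\lambda\cdot w_j=0$ for $j\geq1$.

The changemaking property applies to the non-zero coordinates of $\lambda$, read in the order $f_{m_l},\dots,f_1,e_0,\dots,e_h$. For $q=1$ this is (\ref{change}). For $q>1$, the $f_n$-coordinate is $q_j$ when $m_{j-1}<n<m_j$, and it is $q_j-q_{j+1}$ when $n=m_j$. The coordinates with $n>m_j$ add up to $q_j-1$. Finally, for $k\geq1$ the $e_k$-coordinate is $q\sigma_k\leq q+q(\sigma_1+\dots+\sigma_{k-1})$. Hence
$$\{x\cdot\lambda:x\in Q\}=\{0,1,\dots,S\}\quad\text{for some }S\geq1.$$

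The map $x\mapsto x\cdot\lambda$ is therefore onto $\Z/p\Z$. It vanishes modulo $p$ on $L\oplus\langle w_0,\dots,w_l\rangle$, which is the kernel of the restriction $H^2(Z)\to H^2(Y)\cong\Z/p\Z$. It follows that $i(x)=\alpha\,(x\cdot\lambda)+\beta$ for some unit $\alpha$ and some $\beta$, and so
$$J=\{\beta,\beta+\alpha,\dots,\beta+S\alpha\}.$$
Also $e_0\cdot\lambda=q-q_1$ lies between $1$ and $q$.

If $|J|=p-1$, then $q=g=1$, and $i(-e_0)=\beta-\alpha$ is the missing label $0$. Otherwise $2\leq|J|\leq p-2$. Translation by $\alpha$ moves exactly one element of $J$ out of $J$. For an interval of this size, that forces $\alpha=\pm1$. In both cases $i(-e_0)$ is one of the $q$ labels just below $J$, or one of the $q$ labels just above it. By (\ref{red}), $HF_{\red}(Y,i(-e_0))$ contains $A_{g-1}^{\red}$ or the isomorphic group $A_{1-g}^{\red}$. Now apply Theorem \ref{root}.
\end{proof}

\section{Seifert fibered surgeries}

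\subsection{Unbranched cosets}

For $x,y$ in the same coset, write $x\leq y$ if $y-x$ is a non-negative combination of vertices. Write $x\wedge y$ for the greatest lower bound, which is obtained by taking the smaller coefficient at each vertex.

Call $x$ a \emph{bottom} if $\omega(x-v)>\omega(x)$ for every $v\in\V$. Call it a \emph{top} if $\omega(x+v)>\omega(x)$ for every $v\in\V$. These are one-sided versions of the conditions on the two ends of a full path in \cite{OSzPlumb}. The monotonicity argument below is of the kind used for Laufer sequences in \cite{Nem}. It rests on (\ref{obtuse}) and the identity
\begin{equation}\label{step}
\omega(x\pm v)-\omega(x)=\omega(\pm v)\pm x\cdot v.
\end{equation}

\begin{lem}\label{closed}
Let $y,y'$ be adjacent points with $\omega(y')\leq\omega(y)$. If $x$ is a bottom and $x\leq y$, then $x\leq y'$. If $x$ is a top and $x\geq y$, then $x\geq y'$.
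\end{lem}

\begin{proof}
The first claim can only fail if $y'=y-v$, where $v$ has coefficient zero in $y-x$. In that case $(y-x)\cdot v\leq0$ by (\ref{obtuse}). Then (\ref{step}) gives
$$\omega(y-v)-\omega(y)\geq\omega(x-v)-\omega(x)>0,$$
a contradiction. The second claim is symmetric.
\end{proof}

\begin{lem}\label{criterion}
Let $m$ minimize $\omega$ on a coset $F$. Then $F$ is unbranched if and only if $x\leq m\leq x'$ for every bottom $x$ and every top $x'$ in $F$.
\end{lem}

\begin{proof}
Suppose that $F$ is unbranched, and let $x$ be a bottom. Choose $y$ of least weight among the points $\geq x$. There is a path from $y$ to $m$ on which $\omega\leq\omega(y)$. By Lemma \ref{closed} and induction, every point of the path is $\geq x$ and has weight $\omega(y)$. Hence $x\leq m$. The argument for tops is the same.

Conversely, assume the inequalities, and let $P$ be a component of a sublevel set. It is finite, and we must show that it contains $m$. Start at a point of least weight in $P$. Subtract vertices for as long as this can be done without raising the weight. We arrive at a bottom $y_0\in P$. Now add vertices in the same way. This gives a path $y_0\leq y_1\leq\dots\leq y_n$ in $P$, of constant weight, which ends at a top.

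Since $y_0\leq m\leq y_n$, the points $y'_s=y_s\wedge m$ run from $y_0$ to $m$. If $y_{s+1}=y_s+v$, then $y'_{s+1}$ is $y'_s$ or $y'_s+v$. In the second case, $y_s-y'_s$ is a non-negative combination of vertices other than $v$. By (\ref{obtuse}) and (\ref{step}),
$$\omega(y'_{s+1})-\omega(y'_s)\geq\omega(y_{s+1})-\omega(y_s)=0.$$
So the weight never decreases along the new path. The path ends at a minimum, so its weight is constant, and $m\in P$.
\end{proof}

\subsection{Slack changemaker lattices}

The following is the key step. Its first part shows that the vertices themselves have the shape of the standard basis vectors that Greene uses in \cite{GreeneLens}.

\begin{prop}\label{key}
Let $L\subset\Z^N$ have the form given in Theorem \ref{cm}, with $\sigma$ slack. Let $\V$ be a basis of $L$ that satisfies (\ref{obtuse}). If every coset that meets $Q$ is unbranched, then $F=-e_0+L$ is unbranched.
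\end{prop}

\begin{proof}
The hypothesis, applied in weight zero, gives:
\begin{itemize}
\item[$(*)$] any two points of $Q$ in the same coset are joined by a path in $Q$.
\end{itemize}
The \emph{$e$-support} of $x$ is the set $\{k:x\cdot e_k\neq0\}$. The \emph{$f$-part} and the \emph{$z$-part} of $x$ are its components in the spans of $f_1,\dots,f_{m_l}$ and of $z_1,\dots,z_u$. Note that every $z_n$ lies in $L$. Considering $w_1,\dots,w_l$ in turn, we also see:
\begin{itemize}
\item[$(**)$] a point of $Q$ orthogonal to $e_0,w_1,\dots,w_l$ has zero $f$-part.
\end{itemize}
Put $\mu=f_{m_0}+f_{m_1}+\dots+f_{m_l}$. Its $e$-support is $\{0\}$, it is orthogonal to $w_1,\dots,w_l$, and $\mu\cdot\sigma=1$. When $q=1$ there are no $f$-parts, and $\mu=e_0$.

\medskip
\noindent\emph{Step 1: the shape of the vertices.}
Let $L_0\subset L$ consist of the vectors with empty $e$-support. It is the kernel of the projection of $L$ to the coordinates $e_1,\dots,e_h$. This projection is onto, because $e_k-\sigma_k\mu\in L$. So $L_0$ has corank $h$ in $L$.

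The lattice $L_0$ is cut out of the span of the $f_n$ $(n\geq1)$ and the $z_n$ by the equations $x\cdot w_j=0$, $j\geq1$. Each column of this system has at most one entry $1$, at most one entry $-1$, and no other non-zero entry. Thus $L_0$ is the cycle lattice of a directed graph, and it is generated by vectors with entries in $\{0,\pm1\}$. Such a vector is a difference $y-y'$ of two points of $Q$ with empty $e$-support. Every point of $Q\cap(y+L)$ is orthogonal to $\sigma$, and so has empty $e$-support. By $(*)$, $y-y'$ is a combination of vertices that lie in $L_0$. Hence $L_0$ is spanned by vertices, and exactly $h$ vertices lie outside $L_0$.

We now find those $h$ vertices. Fix a value $a$ taken by $\sigma_1,\dots,\sigma_h$. Let $I=\{k\geq1:\sigma_k=a\}$ and $k_0=\min I$. Consider the points of $Q$ in the coset
$$\{x:\ x\cdot\sigma=a,\ \ x\cdot w_1=\dots=x\cdot w_l=0\}.$$
They fall into $|I|+1$ classes. For each $k\in I$ there is the class with $e$-support $\{k\}$. By $(**)$, its points differ from $e_k$ only in their $z$-parts. The remaining class consists of the points with $e$-support in $\{0,\dots,k_0-1\}$.

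This last class is non-empty because $\sigma$ is slack. Indeed, the changemaking property gives a subset of $\sigma_0,\dots,\sigma_{k_0-1}$ with sum $a$. We add up the corresponding basis vectors, using $\mu$ in place of $e_0$.

By $(*)$, the classes are connected to one another by edges. We may therefore renumber the $e_k$ with $k\in I$ so that each class $\{k\}$ is joined by an edge either to a class $\{k'\}$ with $k'<k$ or to the remaining class. Do this for every value $a$. For each $k=1,\dots,h$ we obtain a vector
\begin{equation}\label{triangular}
u_k=e_k+\zeta_k-y_k,\qquad \epsilon_ku_k\in\V\ \text{ for some }\epsilon_k\in\{\pm1\}.
\end{equation}
Here $\zeta_k\in Q$ lies in the span of the $z_n$. The point $y_k$ lies in $Q\cap(e_k+L)$, and its $e$-support is a non-empty set $S_k\subset\{0,\dots,k-1\}$. The vertices $\epsilon_ku_k$ are distinct and do not lie in $L_0$. So they are all the vertices outside $L_0$.

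\medskip
\noindent\emph{Step 2: two coordinates of constant sign.}
Let $k_+$ be the largest $k$ with $\epsilon_k=1$, or $0$ if there is none. Define $k_-$ in the same way for $\epsilon_k=-1$. Then
\begin{equation}\label{signs}
e_{k_+}\cdot v\geq0\quad\text{and}\quad e_{k_-}\cdot v\leq0\qquad\text{for all }v\in\V.
\end{equation}
Indeed, $e_{k_+}$ is orthogonal to $L_0$, and to $u_k$ for $k<k_+$. If $k_+>0$, it pairs to $1$ with the vertex $u_{k_+}$. For $k>k_+$ the vertex is $-u_k$, and the pairing is $e_{k_+}\cdot y_k\geq0$. The argument for $e_{k_-}$ is the same.

\medskip
\noindent\emph{Step 3: the minima of $F$.}
Every $x\in F$ has $x\cdot\sigma=-1$, so $F$ misses $Q$. Hence $-e_0$, which has weight one, minimizes $\omega$ on $F$. For $0\leq k\leq h$ put
$$M_k=\{x\in F:x+e_k\in Q\}.$$
If $x\in M_k$, then $(x+e_k)\cdot\sigma=\sigma_k-1$. So the $e$-support of $x+e_k$ lies in $\{0,\dots,k-1\}$, and $\omega(x)=1$. By $(*)$, any two points of $M_k$ are joined by a path in $M_k$.

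We claim that $M_k$ is non-empty, and that it is joined to $-e_0$ by a path of weight one. This is clear for $k=0$. Let $k>0$ and put $j=\min S_k<k$. By induction $M_j$ is non-empty. Choose $m'\in M_j$ with zero $z$-part, taking $m'=-e_0$ if $j=0$. Set $m=m'+y_k-e_k\in F$. Then
$$m+e_k=(m'+e_j)+(y_k-e_j)$$
is a sum of two points of $Q$. These two points have disjoint supports. If $j=0$, the first is zero. If $j>0$, the first has $e$-support below $j$ and zero $z$-part, while the second has $e$-support above $j$ and, by $(**)$, zero $f$-part. Hence $m\in M_k$. By (\ref{triangular}), $m$ is adjacent to
$$m+u_k=m'+\zeta_k\in M_j.$$
The claim follows by induction.

\medskip
\noindent\emph{Step 4: conclusion.}
Let $x\in F$ be a bottom, and choose $m\in M_{k_-}$. By (\ref{step}) and (\ref{signs}), the point $x+e_{k_-}$ is again a bottom. Its coset contains $m+e_{k_-}\in Q$, and is therefore unbranched. Lemma \ref{criterion} gives $x+e_{k_-}\leq m+e_{k_-}$, that is, $x\leq m$. Applying Lemma \ref{closed} along the path of Step 3, we obtain $x\leq-e_0$.

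The same argument with $e_{k_+}$ shows that every top $x'\in F$ satisfies $x'\geq-e_0$. By Lemma \ref{criterion}, $F$ is unbranched.
\end{proof}

\subsection{Proofs of the obstructions}

\begin{proof}[Proof of Theorem \ref{torsion}]
We may assume that $K$ is non-trivial. By (\ref{red}) we have $t_i(K)\leq V_i$, so $t_i(K)\leq0$ for $i\geq\nu$. Put $n=\lfloor r\rfloor$. Let $\sigma'$ be the sequence $(\sigma_0,\dots,\sigma_h)$ if $r$ is an integer, and $(\sigma_1,\dots,\sigma_h)$ otherwise. Each term of $\sigma'$ is at most one more than the sum of the earlier terms, and the squares of the terms add up to $n$. If $s$ is the sum of the terms, then $2\nu=n-s$.

The first term of $\sigma'$, if there is one, equals $1$. So for $n\leq4$ all terms equal $1$, and $\nu=0$. For $n\leq8$ at most one term equals $2$ and none is larger, so $\nu\leq1$. This proves statements 1 and 2.

For statement 3 we use Greene's estimate $(s+1)^2\geq3n+1$ \cite{GreeneCabling}, which McCoy \cite{McSharp} also applied to $\nu$. It holds by induction, because appending a term $a\leq s+1$ increases the left side by $2a(s+1)+a^2\geq3a^2$. Hence $2\nu\leq n+1-\sqrt{3n+1}$. The hypothesis of statement 3 then gives $2i+2>2\nu$, so $i\geq\nu$.

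Finally, $S^3_9(T_{2,5})$ and $S^3_5(T_{2,3})$ are lens spaces, and $t_1(T_{2,5})=t_0(T_{2,3})=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis implies that $K$ is non-trivial. It also holds for the mirror $\overline K$, because
\begin{equation}\label{mirror}
\HFK_m(\overline K,g)\cong\HFK_{2g-m}(K,g).
\end{equation}
Let $Y=S^3_r(K)$ be Seifert fibered. After mirroring we may assume $r\geq0$. Since $H_1(Y)$ is cyclic, the base is $S^2$ or $\mathbb RP^2$.

If the base is $\mathbb RP^2$, then $Y$ is an $L$-space \cite{BGW}, and $\HFK(K,g)$ has rank one \cite{OSzLens}. If the base is $S^2$ and $r=0$, then the Euler number vanishes and $Y$ fibers over the circle. Then $K$ is fibered \cite{Gabai}, and the rank is again one. Both cases contradict the hypothesis. So $r>0$ and the base is $S^2$.

By Lemma \ref{top}, $Y$ is negatively oriented, $V_{g-1}=1$ and $A_{g-1}^{\red}\neq0$. In particular $\nu=g$, so $2g=\sum\rho_i(\rho_i-1)$. By Lemma \ref{translate}, every coset meeting $Q$ is unbranched, but $-e_0+L$ is not. Proposition \ref{key} shows that $\sigma$ is not slack. Therefore $r$ is an integer, and equality holds in (\ref{change}) for some $k\geq1$.

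Let $b$ be the number of entries of $\sigma$ equal to $1$. We have shown that
$$\rho_i\leq1+b+\rho_1+\dots+\rho_{i-1}$$
for all $i$, with equality for some $i$. So $b$ is the maximum that appears in (\ref{slope}), and $r=\sigma\cdot\sigma$ is given by (\ref{slope}). Clearly $r\geq5$. Moreover
$$4g-r=\sum_i\rho_i(\rho_i-2)-b\geq\rho_d(\rho_d-2)-(\rho_d-1)\geq-1.$$

The stable coefficients depend only on the knot. Hence each of $K$ and $\overline K$ has at most one positive Seifert fibered slope. If both had one, Lemma \ref{top} would place the even parts of $\HFK(K,g)$ and $\HFK(\overline K,g)$ in degree $0$. This contradicts (\ref{mirror}), since $g>0$.
\end{proof}

We end by showing that some restriction on the slope is needed for the torsion coefficients, and why our argument stops at the slope (\ref{slope}).

\begin{exam}\label{mixed}
Theorem \ref{torsion} and \cite[Theorem 1.2]{Wu} show that the non-zero $t_i(K)$ all have the same sign if $S^3_r(K)$ is Seifert fibered over $S^2$ with $0<|r|<5$. This conclusion fails at $|r|=7$.

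Let $K_m$ be the Montesinos knot $M(-\frac12,\frac1{2m+1},\frac25)$. Up to mirroring, $K_0=6_1$ and $K_1=9_{42}$, and $K_2$ has Seifert fibered surgeries of slopes $7$ and $8$ \cite{YQWu}. The skein relation in the middle tangle gives
$$\Delta_{K_2}=(T+T^{-1})\Delta_{K_1}-\Delta_{K_0}=-T^3+2T^2-1+2T^{-2}-T^{-3}.$$
Thus $t_0(K_2)=1$, $t_1(K_2)=0$ and $t_2(K_2)=-1$.
\end{exam}

\begin{rem}\label{limit}
Proposition \ref{key} is false without slackness. Take $\sigma=e_0+2e_1$ in $\Z^5$. Then $L$ has the basis
$$z_1,\qquad z_2-z_1,\qquad z_3-z_1-z_2,\qquad 2e_0-e_1-z_1-z_2-2z_3.$$
This is the plumbing with central weight $-1$ and legs $-2$, $-3$, $-11$, whose boundary is $S^3_{-5}(T_{2,3})$. Its reduced Floer homology has rank one and lies in the self-conjugate $\Spinc$ structure, which is that of $-e_0$. So the four cosets that meet $Q$ are unbranched, while $-e_0+L$ is not. Excluding the slope (\ref{slope}) therefore needs information beyond Lemma \ref{translate}.
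\end{rem}

\begin{thebibliography}{99}

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987).

\bibitem{Gai} F. Gainullin, \emph{The mapping cone formula in Heegaard Floer homology and Dehn surgery on knots in $S^3$}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Ghiggini} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008).

\bibitem{Gibbons} J. Gibbons, \emph{Deficiency symmetries of surgeries in $S^3$}, Int. Math. Res. Not. (2015); arXiv:1304.0367.

\bibitem{GreeneLens} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. 177 (2013).

\bibitem{GreeneCabling} J. E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015).

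\bibitem{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007).

\bibitem{McBounds} D. McCoy, \emph{Bounds on alternating surgery slopes}, Algebr. Geom. Topol. 17 (2017); arXiv:1412.0906.

\bibitem{McSharp} D. McCoy, \emph{Surgeries, sharp 4-manifolds and the Alexander polynomial}, Algebr. Geom. Topol. 21 (2021); arXiv:1412.0572.

\bibitem{Nem} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem{Ni} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{OSzPlumb} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem{OSzSeifert} P. Ozsv\'ath and Z. Szab\'o, \emph{On Heegaard Floer homology and Seifert fibered surgeries}, Geom. Topol. Monogr. 7 (2004).

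\bibitem{OSzGenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{OSzLens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{OSzRat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{YQWu} Y.-Q. Wu, \emph{Seifert fibered surgery on Montesinos knots}, arXiv:1207.0154.

\bibitem{Wu} Z. Wu, \emph{On mapping cones of Seifert fibered surgeries}, arXiv:1110.5934.

\end{thebibliography}

\end{document}
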